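\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Lm}{\mathrm L}
\newcommand{\Rm}{\mathrm R}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\RHom}{RHom}
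\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}

\title[A Short Proof of a Derived Equivalence]{A Short Proof of the Derived Equivalence for the Calabi--Yau Pair of Degrees 33 and 21}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka, Rampazzo and Samal showed that Miura's Calabi--Yau threefold of degree 33 in $G(2,6)$ is derived equivalent to a Calabi--Yau threefold of degree 21 in $\PP^8$. Their proof uses matrix factorizations, a non-abelian variation of GIT and computer calculations. We give a short proof from Orlov's blow-up formula, a few mutations of line bundles and one four-term exact sequence. We also recover the Hodge equivalence, $\LL$-equivalence and non-birationality of the pair, lowering the exponent in the $\LL$-equivalence from three to one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

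\section{Introduction}

Few examples are known of Calabi--Yau threefolds of Picard rank one that are derived equivalent without being birational. The classical one is the Pfaffian--Grassmannian pair \cite{BC}. Mirror symmetry led Miura \cite{Miu}, and later Gerhardus and Jockers \cite{GJ}, to predict a partner for a threefold $X\subset G(2,6)$ of degree 33. Kapustka, Rampazzo and Samal \cite{KRS} identified this partner as a threefold $Y\subset\PP^8$ of degree 21 and proved the equivalence. The purpose of this note is to simplify their proof. Two lines of earlier work are relevant.

\subsubsection*{The proof by a gauged linear sigma model}
In \cite[\S\S4--7]{KRS}, Kn\"orrer periodicity replaces $X$ and a blow-up $\tY$ of $Y$ by two Landau--Ginzburg models. These are compared through a window category for a $GL_2$-action, a stacky blow-up and a restriction to an open substack. The required vanishings rest on local cohomology and on two Borel--Weil--Bott calculations done by computer. We know of no other proof.

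\subsubsection*{Proofs by mutations}
Kuznetsov \cite{Kuz18} proved the derived equivalence of the $G_2$ pair of \cite{IMOU} by mutations on a fivefold with two blow-up structures. Derived embeddings attached to the flag variety $F(1,2,n)$ were constructed by mutations in \cite{LX} and by windows in \cite{FKMR}. A fivefold with two blow-up structures exists for the present pair as well. It was found in \cite[\S2.3]{KRS}, and a proof by mutations is proposed in \cite[\S2.4]{KRS}, but is set aside there because of its technical difficulty. The new complication, compared with \cite{Kuz18}, is that both decompositions contain the derived category of an elliptic curve, which has to be separated from the category of the threefold.

\subsection{Results}
We carry out this proposal. Let $\mathcal X$ be the family of zero loci of general sections of $\Uc^\vee(1)\oplus\Oc(1)^{\oplus3}$ on $G(2,6)$ \cite[Table~1, no.~7]{IIM}. Let $\mathcal Y$ be the family of threefolds $\{Mv=0,\ \Pf M=0\}\subset\PP^8$, with $M$ a general skew $6\times 6$ matrix and $v$ a general column of linear forms \cite[\S3.1]{SSY}. The correspondence between their general members is recalled in \S\ref{sec:families}.

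\begin{mainThm}[\S\ref{sec:classical}]\label{thm:A}
Let $X\in\mathcal X$ be general and let $Y\in\mathcal Y$ be the corresponding threefold. Then $([X]-[Y])\LL=0$ in the Grothendieck ring of varieties. The threefolds have isomorphic rational Hodge structures, and they are not birational.
\end{mainThm}

\begin{mainThm}[Theorem \ref{thm:equivalence}]\label{thm:B}
For $X$ and $Y$ as above, $D^b(\operatorname{coh}X)\simeq D^b(\operatorname{coh}Y)$.
\end{mainThm}

These are the two main theorems of \cite{KRS}, where the first relation appears with $\LL^3$ in place of $\LL$. Our main concern is Theorem \ref{thm:B}. Its proof rests on two observations about the fivefold. First, six tautological bundles from the Grassmannian side generate the same subcategory as six line bundles from the other side. This gives an embedding $D^b(X)\hookrightarrow D^b(\tY)$. Second, modulo that subcategory, the object attached to a point of the elliptic curve is a twist of a pullback from the Grassmannian side. It is therefore orthogonal to $D^b(X)$ by the blow-up formula itself. Homological projective duality is not needed.

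The three blow-ups of Section \ref{sec:geometry} are due to \cite{KRS}. So is the plan of embedding $D^b(X)$ in $D^b(\tY)$ and then removing the elliptic curve. We prove everything we use about these varieties. The mutations of Section \ref{sec:functor} are modelled on \cite{Kuz18}. The locus of planes meeting the kernel of a skew form, which we use in Section \ref{sec:proof}, is familiar from \cite{BC} and \cite{Kuz06}.

\subsection{Plan of the Paper}
Section \ref{sec:geometry} sets up the geometry and ends with the proof of Theorem \ref{thm:A}, which is not used afterwards. In Section \ref{sec:functor} we construct the embedding. In Section \ref{sec:proof} we show that its image is the derived category of $Y$.

\subsection*{Notations \& Conventions}
The ground field is $\CC$, and projective bundles parameterize lines. We write $D(-)$ for the bounded derived category of coherent sheaves, and all functors are derived. A sheaf is \emph{acyclic} if all its cohomology groups vanish. In a semi-orthogonal decomposition $\langle\Ac,\Bc\rangle$ one has $\RHom(\Bc,\Ac)=0$. Pullbacks of vector bundles and divisor classes keep their names.

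\section{Two Threefolds and Three Blow-ups}\label{sec:geometry}

\subsection{The Families $\mathcal X$ and $\mathcal Y$}\label{sec:families}
Fix $V\simeq\CC^6$ and $W\simeq\CC^3$. Put $A=V\oplus W$ and let $v\colon A\to V$ be the projection. Let $\Uc$ and $\xi$ be the tautological subbundle and the Pl\"ucker class of $G(2,V)$. Let $\Omega$ and $h$ be the cotangent bundle and the hyperplane class of $\PP(V)$. Choose a general linear map
\[
M\colon A\to\textstyle\bigwedge^2V^\vee,\qquad a\mapsto M_a,
\]
and define
\begin{align*}
\GG&=\{U\in G(2,V) : M_w|_U=0\text{ for all }w\in W\},\\
X&=\{U\in\GG : M_u|_U=0\text{ for all }u\in U\},\\
Y&=\{[a]\in\PP(A) : M_av(a)=0,\ \Pf M_a=0\},\\
C&=Y\cap\PP(W)=\{[w]\in\PP(W):\Pf M_w=0\}.
\end{align*}
Here $X$ is cut out in $\GG$ by a section of $\Uc^\vee(\xi)$. The map $V^\vee\otimes\bigwedge^2V^\vee\to H^0(G(2,V),\Uc^\vee(\xi))$ is onto, since its target is an irreducible representation. So $X$ is a general member of $\mathcal X$, and clearly $Y$ is a general member of $\mathcal Y$. This is the pair of \cite[\S\S2.1--2.2]{KRS}.

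By Bertini's theorem and adjunction, $\GG$ is a smooth fivefold with $\omega_\GG=\Oc(-3\xi)$, and $X$ is a smooth threefold with $\omega_X=\Oc_X$. The zero locus of a regular section of an ample bundle has the same cohomology as the smooth ambient variety in degrees below its own dimension \cite[Theorem 7.1.1]{Laz}. Hence $\GG$ and $X$ are connected, with $b_1=0$ and $b_2=1$.

\subsection{The Fivefold $Z$}
Let $\Fl$ be the variety of pairs $([x],U)\in\PP(V)\times G(2,V)$ with $x\in U$. On $\Fl$ and its subvarieties we write
\[
\Oc(m,n)=\Oc(mh+n\xi).
\]
We have $\Uc^\vee\simeq\Uc(\xi)$ and the tautological sequence
\begin{equation}\label{eq:taut}
0\to\Oc(-1,0)\to\Uc\to\Oc(1,-1)\to0.
\end{equation}
Let $\pi\colon P=\PP_\GG(\Uc)\to\GG$ be the part of $\Fl$ lying over $\GG$, and let
\[
Z=\{([x],U)\in P : M_x|_U=0\}.
\]
This is a divisor of class $h+\xi$. As $\omega_P=\Oc(-2,-2)$, we have
\begin{equation}\label{eq:omegaZ}
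\omega_Z=\Oc(-1,-1).
\end{equation}

To describe $Z$ over $\PP(V)$, consider the morphism of bundles of ranks four and five
\[
\varphi\colon\Oc(-h)\oplus (W\otimes\Oc)\longrightarrow\Omega(2h),
\]
whose fibre at $[x]$ is the map $\varphi_x\colon \CC x\oplus W\to(V/\CC x)^\vee$, $a\mapsto M_ax$. The variety $\Fl$ is the $\PP^4$-bundle $\PP(\Omega(2h)^\vee)$, with relative hyperplane class $\xi$. Inside it, $Z$ is the zero scheme of the composition of $\varphi$ with the quotient $\Omega(2h)\to\Oc(\xi)$. Likewise, $P$ is the zero scheme of the restriction of this composition to $W\otimes\Oc$.

\begin{proposition}\label{prop:Z}
The morphism $\varphi$ has rank at least three everywhere, and its degeneracy locus $\tY\subset\PP(V)$ is a smooth connected threefold. The projections $q\colon Z\to\GG$ and $p\colon Z\to\PP(V)$ are the blow-ups along $X$ and $\tY$, respectively.
\end{proposition}

\begin{proof}
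In a local frame of $\Uc$, the threefold $X$ has equations $s_1=s_2=0$ and $Z$ has equation $s_1t_1+s_2t_2=0$, where $t_1,t_2$ are the fibre coordinates of $P$. So $q$ is the blow-up along $X$.

For fixed $x$, every linear map $\CC x\oplus W\to (V/\CC x)^\vee$ arises as $\varphi_x$ for some $M$. By generic smoothness, $\varphi$ is transverse to the rank strata for general $M$. Rank at most two occurs in codimension six, hence nowhere, and $\tY$ is smooth of codimension two. Near a point of $\tY$ we can choose frames in which
\begin{equation}\label{eq:frames}
\varphi=\mathrm{id}_3\oplus\begin{pmatrix}f_1\\f_2\end{pmatrix},\qquad \tY=\{f_1=f_2=0\}.
\end{equation}
In the corresponding fibre coordinates of $\Fl$, the equations of $Z$ are $t_1=t_2=t_3=f_1t_4+f_2t_5=0$. Away from $\tY$ the map $p$ is an isomorphism. So $p$ is the blow-up along $\tY$. Finally, $b_2(Z)=b_2(\GG)+1=2$, so $\tY$ is non-empty and connected.
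\end{proof}

\subsection{The Elliptic Curve}
Forms of rank at most two make up the singular locus of the Pfaffian cubic and have codimension six in $\bigwedge^2V^\vee$. Thus $C$ is a smooth plane cubic, and for $c\in C$ the space $K_c=\ker M_c$ has dimension two. Put $\ell_c=\PP(K_c)\subset\PP(V)$.

\begin{proposition}\label{prop:Y}
The following hold.
\begin{enumerate}
\item $Y$ is a smooth connected threefold with trivial canonical bundle.
\item The map $[x]\mapsto\ker\varphi_x$ is the blow-up $\sigma\colon\tY\to Y$ along $C$, and $\sigma^{-1}(c)=\ell_c$.
\item For every $c\in C$, the plane $K_c$ is not a point of $\GG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the hyperplane class of $\PP(A)$. The variety
\[
\widetilde\PP=\{([x],[a])\in\PP(V)\times\PP(A): v(a)\in\CC x\}=\PP\bigl(\Oc(-h)\oplus (W\otimes\Oc)\bigr)
\]
is the blow-up of $\PP(A)$ along $\PP(W)$, with exceptional class $H-h$. The expression $M_ax$ is a section of $\Omega(2h+H)$ on $\widetilde\PP$. By \eqref{eq:frames} its zero scheme projects isomorphically to $\tY$, and we identify the two. Then $\sigma$ is the projection to $\PP(A)$.

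Off $\PP(W)$ we may take $x=v(a)$. There the equation $\Pf M_a=0$ is redundant, because $(\Pf M_a)\,v(a)=M_a^\sharp M_av(a)$ for the Pfaffian adjugate $M_a^\sharp$. So over this open set, $\sigma$ is an isomorphism onto $Y\setminus C$. Over $\PP(W)\setminus C$, both $Y$ and $\tY$ are empty.

Near $c\in C$, choose a basis $e_1,\dots,e_6$ of $V$, depending regularly on $a$, in which
\[
M_a=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*+t\,e_5^*\wedge e_6^*.
\]
The components $v_1,\dots,v_6$ of $v(a)$ cut out $\PP(W)$, and $t$ cuts out the smooth curve $C$ in $\PP(W)$. So $v_1,\dots,v_6,t$ are part of a system of local coordinates on $\PP(A)$. The equations now read
\[
Y=\{v_1=\dots=v_4=t=0\},\qquad C=Y\cap\{v_5=v_6=0\},
\]
\[
\tY=\{x_1=\dots=x_4=0,\ v_5x_6=v_6x_5\}\subset\PP(V)\times Y.
\]
This proves (2), and shows that $Y$ is smooth and connected. By adjunction in $\widetilde\PP$, the canonical class of $\tY$ is $(-4H-5h)+(5H+4h)=H-h$. This is the exceptional class of $\sigma$, which proves (1).

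The derivative of $t=M_a(e_5,e_6)$ at $c$ in a direction $w\in W$ is $M_w(e_5,e_6)$, since $e_5,e_6$ span $K_c$ at that point. It is non-zero for some $w$, because $C$ is smooth. This proves (3).
\end{proof}

We name the exceptional divisors of $q$ and $p$ and the maps between them as follows.
\[
\begin{tikzcd}
E_X\ar[r,hook,"i"]\ar[d,"\bar q"'] & Z\ar[d,"q"']\ar[dr,"p"] & & E_Y\ar[ll,hook',"j"']\ar[d,"\bar p"] & \\
X\ar[r,hook] & \GG & \PP(V) & \tY\ar[l,hook']\ar[r,"\sigma"] & Y
\end{tikzcd}
\]

\subsection{$\LL$-Equivalence, Hodge Structures and Non-Birationality}\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The three blow-ups give
\begin{equation}\label{eq:classZ}
[\GG]+\LL[X]=[Z]=[\PP^5]+\LL[Y]+\LL^2[C].
\end{equation}
To compute $[\GG]$, take a general hyperplane $V_5\subset V$ and let $P_5\subset P$ be the preimage of $\PP(V_5)$. Then $P_5$ is the blow-up of $\GG$ along the smooth quintic del Pezzo threefold $\GG\cap G(2,V_5)$. The blow-up of this threefold along a line is also the blow-up of a smooth quadric threefold along a twisted cubic \cite[\S7]{Fuj}. So its class is that of the quadric, namely $[\PP^3]$.

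On the other hand, $\varphi_x|_W$ has rank two on $\bigsqcup_c\ell_c$ and rank three elsewhere. So $P\to\PP(V)$ is a Zariski locally trivial $\PP^2$-bundle over the first locus and a $\PP^1$-bundle over the second. The general hyperplane $\PP(V_5)$ meets every $\ell_c$ in exactly one point. Therefore
\[
[\GG]+\LL[\PP^3]=[P_5]=(1+\LL)[\PP^4]+\LL^2[C].
\]
This says that $[\GG]=[\PP^5]+\LL^2[C]$, and \eqref{eq:classZ} becomes $([X]-[Y])\LL=0$.

Now apply the Hodge realization, with values in the Grothendieck ring of polarizable rational Hodge structures. The image of $\LL$ is invertible and the category is semisimple. So $H^k(X,\mathbb Q)\simeq H^k(Y,\mathbb Q)$ as Hodge structures for all $k$. In particular, $Y$ is Calabi--Yau of Picard rank one.

The degree of $X$ is $\xi^6\,(c_2(\Uc^\vee)+2\xi^2)=5+28=33$. A general $\PP^5\subset\PP(A)$ misses $\PP(W)$ and meets $Y$ in the zero scheme of a section of $\Omega_{\PP^5}(3)$. So $\deg Y$ is the coefficient of $h^5$ in $(1+2h)^6/(1+3h)$, which is $21$. A birational map $X\dashrightarrow Y$ would be an isomorphism in codimension one, as the canonical bundles are trivial. It would then be an isomorphism, as the Picard ranks are one. This is impossible, since $33/21$ is not the cube of a rational number.
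\end{proof}

\section{Construction of the Functor}\label{sec:functor}

We construct a fully faithful functor $D(X)\to D(\tY)$ in three steps. We use two standard tools.

\smallskip\noindent\emph{The blow-up formula} \cite{Orl}. Let $f\colon\widetilde N\to N$ be the blow-up of a smooth projective variety along a smooth subvariety $R$ of codimension two. Let $\iota\colon E\to\widetilde N$ be the exceptional divisor and $\bar f\colon E\to R$ the projection. Then $f^*$ and $\iota_*\bar f^*$ are fully faithful, and
\begin{equation}\label{eq:orlov}
D(\widetilde N)=\langle f^*D(N),\ \iota_*\bar f^*D(R)\rangle=\langle \iota_*\bar f^*D(R)\otimes\mathcal L,\ f^*D(N)\rangle
\end{equation}
for any line bundle $\mathcal L$ of degree $-1$ on the fibres of $\bar f$.

\smallskip\noindent\emph{Mutations} \cite{BK}. For an admissible subcategory $\Bc\subset D(Z)$, let $\Lm_\Bc\colon D(Z)\to\Bc^\perp$ and $\Rm_\Bc\colon D(Z)\to{}^\perp\Bc$ be the left and the right adjoint of the respective inclusions. In a semi-orthogonal decomposition, an adjacent pair $\langle\Ac,\Bc\rangle$ may be replaced by $\langle\Bc,\Rm_\Bc\Ac\rangle$. The functor $\Rm_\Bc$ is fully faithful on $\Ac$, and it fixes every $\Fc$ with $\RHom(\Fc,\Bc)=0$. Moreover, the last component may be moved to the front after tensoring by $\omega_Z$, and the first to the end after tensoring by $\omega_Z^{-1}$.

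\smallskip
The following formal lemma spares us from computing any left mutation.

\begin{lemma}\label{lem:formal}
Let $\Bc\subset D(Z)$ be admissible, and generated by triangulated subcategories $\Bc_1,\Bc_2$ with $\RHom(\Bc_2,\Bc_1)=0$. If $\RHom(\Fc,\Bc_1)=0$ and $\RHom(\Bc_2,\Gc)=0$, then $\Lm_\Bc$ induces an isomorphism
\[
\RHom(\Fc,\Gc)\simeq\RHom(\Lm_\Bc\Fc,\Lm_\Bc\Gc).
\]
\end{lemma}

\begin{proof}
There is a triangle $B\to\Gc\to\Lm_\Bc\Gc$ with $B\in\Bc$. Its last two terms lie in $\Bc_2^\perp$, so $B\in\Bc\cap\Bc_2^\perp=\Bc_1$. Hence $\RHom(\Fc,\Gc)\simeq\RHom(\Fc,\Lm_\Bc\Gc)$, and we conclude by adjunction.
\end{proof}

\subsection{Step 1: Six Bundles}
From now on, $\Bc_1$, $\Bc_2$ and $\Bc$ denote the triangulated subcategories of $D(Z)$ with the following generators:
\begin{align*}
\Bc_1&:\quad \Uc,\ \ \Oc,\ \ \Uc^\vee;\\
\Bc_2&:\quad \Oc(h-\xi),\ \ \Uc(h),\ \ \Oc(h);\\
\Bc\phantom{_1}&:\quad \Oc(1,-1),\ \ \Oc(2,-1),\ \ \Oc(-1,0),\ \ \Oc,\ \ \Oc(1,0),\ \ \Oc(-1,1).
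\end{align*}

\begin{observation}\label{obs:six}
Together, $\Bc_1$ and $\Bc_2$ generate $\Bc$.
\end{observation}

\begin{proof}
The bundles $\Oc(1,-1)$, $\Oc$ and $\Oc(1,0)$ occur on both sides. Modulo these, sequence \eqref{eq:taut} and its twists by $h$ and $\xi$ identify $\Uc$, $\Uc(h)$ and $\Uc^\vee$ with $\Oc(-1,0)$, $\Oc(2,-1)$ and $\Oc(-1,1)$, respectively.
\end{proof}

By \eqref{eq:omegaZ}, Serre duality and the full faithfulness of $q^*$, every $\Gc\in D(\GG)$ satisfies
\begin{equation}\label{eq:criterion}
\RHom\bigl((q^*\Gc)(h),\Bc_1\bigr)=0\iff H^\bullet\bigl(\GG,\ \mathcal E\otimes\Gc(-\xi)\bigr)=0\ \text{ for }\mathcal E=\Uc,\ \Oc,\ \Uc^\vee.
\end{equation}

\begin{lemma}\label{lem:B2B1}
$\RHom(\Bc_2,\Bc_1)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:criterion} to $\Gc=\Oc(-\xi),\ \Uc,\ \Oc$. The resulting bundles are direct sums of bundles $\Sym^m\Uc(-k\xi)$ with $0\le m,k\le2$ and $(m,k)\ne(0,0)$. By the Koszul resolution of $\GG$, it suffices to show that such bundles are acyclic on $G(2,V)$ in the larger range $0\le m\le 2$, $0\le k\le5$, $(m,k)\neq(0,0)$.

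On $G(2,V)$, the bundle $\Sym^m\Uc(-k\xi)$ is the pushforward of $\Oc_{\Fl}(m,-m-k)$. Since $\Fl$ is a $\PP^4$-bundle over $\PP(V)$, it is acyclic for $1\le m+k\le4$. Serre duality replaces $k$ by $6-m-k$, so it is also acyclic for $2\le k\le5$. These two cases cover the range.
\end{proof}

\subsection{Step 2: The Side of $\tY$}
Define
\[
\Psi_Y=j_*\bar p^*(-)\otimes\Oc(3,-1)\colon D(\tY)\to D(Z),\qquad
\Theta=\Lm_\Bc\circ\Rm_{\Oc(-2,0)}\circ\Psi_Y .
\]

\begin{proposition}\label{prop:theta}
The subcategory $\Bc$ is admissible, and $\Theta\colon D(\tY)\to\Bc^\perp$ is an equivalence.
\end{proposition}

\begin{proof}
We first check that $\Oc(-3,1)$ and $\Oc(-4,1)$ are acyclic on $Z$. Twist the Koszul resolution of $Z\subset\Fl$ by $\xi$. Its terms have degrees $1,0,-1,-2,-3$ on the fibres $\PP^4$, so $p_*\Oc_Z(\xi)$ is the cone of $\varphi$. The claim follows, because $\Oc(-3h)$, $\Oc(-4h)$, $\Oc(-5h)$, $\Omega(-h)$ and $\Omega(-2h)$ are acyclic on $\PP^5$.

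Put $\mathcal D=\Psi_YD(\tY)$ and $\mathcal D'=\Rm_{\Oc(-2,0)}\mathcal D$. Formula \eqref{eq:orlov} for $p$ and Beilinson's collection on $\PP^5$ \cite{Bei} give
\[
D(Z)=\langle\mathcal D,\ \Oc(-2,0),\ \Oc(-1,0),\ \Oc,\ \Oc(1,0),\ \Oc(2,0),\ \Oc(3,0)\rangle.
\]
Move the last two bundles to the front, and mutate $\mathcal D$ one step to the right:
\[
D(Z)=\langle\Oc(1,-1),\ \Oc(2,-1),\ \Oc(-2,0),\ \mathcal D',\ \Oc(-1,0),\ \Oc,\ \Oc(1,0)\rangle.
\]
By the first paragraph, $\Oc(-2,0)$ is completely orthogonal to the two bundles before it. So we may put it first, and then move it to the end:
\[
D(Z)=\langle\Oc(1,-1),\ \Oc(2,-1),\ \mathcal D',\ \Oc(-1,0),\ \Oc,\ \Oc(1,0),\ \Oc(-1,1)\rangle.
\]
These six line bundles are the generators of $\Bc$. They form an exceptional collection, so $\Bc$ is admissible. Lemma \ref{lem:formal}, applied to the subcategories on the left and on the right of $\mathcal D'$, shows that $\Lm_\Bc$ is fully faithful on $\mathcal D'$. As $\Lm_\Bc$ kills the other components, $\Lm_\Bc\mathcal D'=\Lm_\Bc D(Z)=\Bc^\perp$.
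\end{proof}

\subsection{Step 3: The Side of $X$}
Put $\Psi_X=i_*\bar q^*\colon D(X)\to D(Z)$. Formula \eqref{eq:orlov} for $q$, with $\mathcal L=\Oc(-h)$ and the second decomposition twisted by $h$, gives
\begin{equation}\label{eq:sodX}
D(Z)=\langle q^*D(\GG),\ \Psi_XD(X)\rangle=\langle\Psi_XD(X),\ q^*D(\GG)\otimes\Oc(h)\rangle.
\end{equation}
Since $\Bc_1\subset q^*D(\GG)$ and $\Bc_2\subset q^*D(\GG)\otimes\Oc(h)$, we get
\begin{equation}\label{eq:orthX}
\RHom(\Psi_XD(X),\Bc_1)=0,\qquad\RHom(\Bc_2,\Psi_XD(X))=0.
\end{equation}

\begin{proposition}\label{prop:phi}
The functor $\Phi=\Theta^{-1}\circ\Lm_\Bc\circ\Psi_X\colon D(X)\to D(\tY)$ is fully faithful.
\end{proposition}

\begin{proof}
By Observation \ref{obs:six} and Lemma \ref{lem:B2B1}, Lemma \ref{lem:formal} applies to $\Bc_1$ and $\Bc_2$. By \eqref{eq:orthX}, it shows that $\Lm_\Bc$ is fully faithful on $\Psi_XD(X)$.
\end{proof}

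\section{Proof of Equivalence}\label{sec:proof}

It remains to show that the image of $\Phi$ is orthogonal to the fibres $\ell_c$ of $\sigma$. Fix $c\in C$. Let $T\subset P$ be the scheme-theoretic preimage of $\ell_c$, and let $S=T\cap Z=\bar p^{-1}(\ell_c)$. Then
\[
\Psi_Y(\Oc_{\ell_c})=\Oc_S(3,-1).
\]

At every point of $\ell_c$, the kernel of $\varphi$ is the line $c\subset W$. So $(W/c)\otimes\Oc$ is a subbundle of $\Omega(2h)|_{\ell_c}$, with quotient $\mathcal N$ of rank three and degree four. Thus $T=\PP(\mathcal N^\vee)$ is a $\PP^2$-bundle over $\ell_c$, with relative hyperplane class $\xi$ and $\omega_T=\Oc_T(2,-3)$. It follows that
\begin{equation}\label{eq:acyclicT}
\Oc_T(m,-1),\quad\Oc_T(m,-2)\quad(m\in\mathbb Z)\quad\text{and}\quad\Oc_T(3,-3)\quad\text{are acyclic.}
\end{equation}
Indeed, the first two are acyclic on the fibres, and the last is Serre dual to the pullback of $\Oc_{\ell_c}(-1)$. As $S$ is a surface, it is a divisor of class $h+\xi$ in $T$. So the derived restriction of $\Oc_T$ to $Z$ is $\Oc_S$.

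\begin{lemma}\label{lem:resolution}
The map $\pi|_T$ is a closed embedding, and there is an exact sequence on $\GG$
\[
0\to\Uc\to(V/K_c)\otimes\Oc\to\Uc^\vee\to\pi_*\Oc_T(1,0)\to0.
\]
In particular, $q^*\pi_*\Oc_T(1,0)\in\Bc_1$.
\end{lemma}

\begin{proof}
Let $\alpha\colon\Uc\to(V/K_c)\otimes\Oc$ be the natural map. Let $\beta\colon(V/K_c)\otimes\Oc\to\Uc^\vee$ be its transpose with respect to the symplectic form $M_c$ on $V/K_c$. Then $\beta\alpha=0$, because $M_c|_U=0$ for all $U\in\GG$.

The subscheme $T\subset\PP_\GG(\Uc)$ is the zero scheme of $\alpha|_{\Oc(-h)}$, so $T=\operatorname{Proj}\Sym(\operatorname{coker}\beta)$. The fibre of $\operatorname{coker}\beta$ at $U$ is $(U\cap K_c)^\vee$, which has dimension at most one by Proposition \ref{prop:Y}(3). So $\operatorname{coker}\beta$ is locally cyclic. Hence $\pi|_T$ is a closed embedding and $\operatorname{coker}\beta=\pi_*\Oc_T(1,0)$.

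Off $\pi(T)$, the map $\alpha$ is a subbundle and $\beta$ is surjective. Comparing ranks, $\Uc\to\ker\beta$ is an isomorphism there. Both sheaves are reflexive and $\pi(T)$ has codimension two, so it is an isomorphism everywhere.
\end{proof}

\begin{proposition}\label{prop:point}
Put $\Gc_c=\pi_*\Oc_T(2,-1)$ and $\Fc_c=(q^*\Gc_c)(h)$. Then
\[
\Theta(\Oc_{\ell_c})\simeq\Lm_\Bc\Fc_c\qquad\text{and}\qquad\RHom(\Fc_c,\Bc_1)=0.
\]
\end{proposition}

\begin{proof}
Up to a shift, $\RHom(\Oc_S(3,-1),\Oc(-2,0))$ is Serre dual to the cohomology of $\Oc_S(4,-2)$. This sheaf is the cokernel of $\Oc_T(3,-3)\hookrightarrow\Oc_T(4,-2)$, so it is acyclic by \eqref{eq:acyclicT}. Thus $\Rm_{\Oc(-2,0)}$ fixes $\Oc_S(3,-1)$, and
\[
\Theta(\Oc_{\ell_c})\simeq\Lm_\Bc\,\Oc_S(3,-1).
\]
The diagonal of $P\times_\GG P$ is the divisor $\{x\wedge x'=0\}$, of class $h+h'-\xi$. Its two-term resolution gives, for every $\Fc\in D(P)$, a triangle
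\[
\pi^*\pi_*\bigl(\Fc(-1,1)\bigr)\otimes\Oc(-h)\to\pi^*\pi_*\Fc\to\Fc.
\]
Take $\Fc=\Oc_T(2,-1)$, twist by $h$ and restrict to $Z$. We obtain a triangle
\[
q^*\pi_*\Oc_T(1,0)\to\Fc_c\to\Oc_S(3,-1).
\]
By Lemma \ref{lem:resolution}, $\Lm_\Bc$ kills the first term. This proves the first claim.

For the second claim, by \eqref{eq:criterion} we need $\Uc(2,-2)$, $\Oc(2,-2)$ and $\Uc^\vee(2,-2)$ to be acyclic on $T$. By \eqref{eq:taut}, they are filtered by the line bundles
\[
\Oc_T(1,-2),\ \Oc_T(3,-3);\qquad\Oc_T(2,-2);\qquad\Oc_T(1,-1),\ \Oc_T(3,-2).
\]
All five appear in \eqref{eq:acyclicT}.
\end{proof}

\begin{theorem}\label{thm:equivalence}
The functor $\sigma_*\circ\Phi\colon D(X)\to D(Y)$ is an equivalence.
\end{theorem}

\begin{proof}
For $\Fc\in D(X)$ and $c\in C$ we have
\[
\RHom(\Oc_{\ell_c},\Phi\Fc)\simeq\RHom(\Lm_\Bc\Fc_c,\Lm_\Bc\Psi_X\Fc)\simeq\RHom(\Fc_c,\Psi_X\Fc)=0.
\]
The first isomorphism comes from the equivalence $\Theta$ and Proposition \ref{prop:point}. The second is Lemma \ref{lem:formal}, whose hypotheses hold by Proposition \ref{prop:point} and \eqref{eq:orthX}. The vanishing follows from \eqref{eq:sodX}, since $\Fc_c\in q^*D(\GG)\otimes\Oc(h)$.

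Formula \eqref{eq:orlov} for $\sigma$ gives $D(\tY)=\langle\sigma^*D(Y),D(C)\rangle$, where the skyscraper $\Oc_c\in D(C)$ is embedded as $\Oc_{\ell_c}$. The component of $\Phi\Fc$ in $D(C)$ is therefore right orthogonal to every skyscraper, so it is zero. Hence $\Phi$ takes values in $\sigma^*D(Y)$, and $\sigma_*\circ\Phi$ is fully faithful by Proposition \ref{prop:phi}.

As $X$ is smooth and projective, the image of this functor is admissible \cite{BK}. As $\omega_Y$ is trivial, Serre duality makes the resulting decomposition of $D(Y)$ completely orthogonal. The derived category of a connected variety has no non-trivial decomposition of this kind \cite[Example 3.2]{Bri}. So the image is all of $D(Y)$.
\end{proof}

\end{document}
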